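\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[colorlinks,citecolor=black,linkcolor=black]{hyperref}

\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}[example]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[example]{Theorem}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{lemma}[example]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbf{N}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\WQSym}{\mathbf{WQSym}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}

\title{A short proof of the $t$-analogue of Goldberg's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hausdorff series, Eulerian polynomials, Eulerian idempotents}
\subjclass{05A15, 05E05, 17B01}

\begin{document}

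\begin{abstract}
Lehner, Novelli and Thibon expressed the coefficients of
$(e^{a_1}e^{a_2}\cdots)^t$ in terms of Eulerian polynomials.
We prove their formula by expanding in the variables $e^{a_i}-1$, in which
every coefficient is a single binomial coefficient. The proof uses one
elementary count and the Vandermonde identity. The same expansion gives their
formulas for the action of the Eulerian idempotents on the Solomon--Tits algebra.
\end{abstract}

\maketitle

\section{Introduction}

Exponentials of noncommuting variables are easy to multiply, but the powers and
the logarithm of their product have intricate coefficients. Write
\begin{equation}\label{eq:g}
g=e^{a_1}e^{a_2}\cdots,\qquad g^t=\sum_u c_u(t)\,u ,
\end{equation}
where $u$ runs over the words in the letters $a_i$. The linear term in $t$ is
the Hausdorff series $\log g$, whose coefficients Goldberg \cite{Gol} wrote as
integrals of products of Eulerian polynomials. More generally, the coefficient
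of $t^k$ is the image of $g$ under the $k$th Eulerian idempotent. The whole
polynomial $c_u(t)$ was determined by Lehner, Novelli and Thibon
\cite[\S12]{LNT}; their result is Theorem~\ref{thm:main} below.

The difficulty disappears if the exponentials are expanded last.
With $y_i=e^{a_i}-1$, one has
\begin{equation}\label{eq:intro}
g^t=\bigl((1+y_1)(1+y_2)\cdots\bigr)^t=\sum_w\binom{t+\rho(w)}{|w|}\,y_w ,
\end{equation}
where $\rho(w)$ counts the strict rises of the word $w$. Returning from the
$y_i$ to the $a_i$ only repeats letters, and repeating a letter neither creates
nor destroys a rise. Thus all the terms contributing to $c_u(t)$ have the same
value of $\rho$, and the theorem can be read off.

Goldberg's formula has been proved many times, see
\cite{Hel}, \cite[Theorem~3.11]{Reu} and \cite{KHS}. Hasebe and Lehner \cite{HL}
obtain it from noncommutative cumulants. Foissy, Patras and Thibon \cite{FPT}
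use an embedding of noncommutative symmetric functions into the Hopf algebra
$\WQSym$. The series $e^z-1$ already plays a role there, through Hoffman's
isomorphism between shuffles and quasi-shuffles. The proof of the $t$-analogue
in \cite{LNT} dualizes that embedding, and then regroups a sum over
compositions into Boolean intervals. The closest argument to ours is that of
Lakos \cite[\S1]{Lak} for $\log g$. It first computes the multilinear terms,
then passes to general words through the Magnus expansion, and finally
enumerates the permutations leading to a given word. We need no Hopf algebra
and no regrouping. Since \eqref{eq:intro} already covers words with repeated
letters, we need no reduction to the multilinear case either.

The ingredients are classical. Cutting a permutation into increasing pieces is
the device of Dynkin \cite{Dyn} and Strichartz \cite{Str}, as recalled in
\cite{Lak}. For permutations, the coefficient in \eqref{eq:intro} is that of the
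noncommutative Worpitzky identity \cite[\S5]{NCSF1}, which has its roots in
\cite{BMP,MP}, and it also counts riffle shuffles \cite{BD}.
Lemma~\ref{lem:frob} is due to Frobenius \cite{Fro}. For two letters, the linear
term in $t$ of our formula \eqref{eq:stirling} appears in \cite{BM}, where it is
deduced from Goldberg's integral. Our contribution is to combine these facts so
that the $t$-analogue follows by one substitution. Each of them is proved here,
as far as it is used.

The proof is contained in \S\S\ref{sec:words}--\ref{sec:goldberg}.
In \S\ref{sec:mixed} we apply it to the moment-cumulant identities of \cite{HL}
and their $t$-analogues from \cite{LNT}.

\section{Words, rises and Eulerian polynomials}\label{sec:words}

\subsection{Formal power series}
We work with series in noncommuting variables with coefficients in
$\mathbb{Q}[t]$. If $F$ has constant term $1$, then
\begin{equation}\label{eq:power}
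F^t=\exp(t\log F)=\sum_{k\ge0}\binom tk (F-1)^k .
\end{equation}
An identity between such series stays true when the variables are replaced by
series without constant term.

We identify the letter $a_i$ with the integer $i$. For a word
$w=w_1\cdots w_m$ we put $|w|=m$, and for any family $(y_i)$ we put
$y_w=y_{w_1}\cdots y_{w_m}$.

\subsection{Increasing factorizations}
A position $i<m$ is a \emph{rise} of $w$ if $w_i<w_{i+1}$, and a \emph{descent}
if $w_i>w_{i+1}$. Their numbers are $\rho(w)$ and $d(w)$. We call a word
\emph{increasing} if it is nonempty and strictly increasing.

\begin{lemma}\label{lem:cut}
A word $w$ of length $m$ has $\binom{\rho(w)}{m-k}$ factorizations into $k$
increasing words.
\end{lemma}

\begin{proof}
A factorization into $k$ nonempty words leaves $m-k$ of the gaps between
consecutive letters uncut. The factors are increasing exactly when all these
gaps are rises.
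\end{proof}

For instance, $13224$ has two rises, and its factorizations are
$13|2|24$, $1|3|2|24$, $13|2|2|4$ and $1|3|2|2|4$.

\subsection{Eulerian polynomials}
For $j\ge1$, the homogeneous Eulerian polynomial
is\footnote{In \cite[\S12]{LNT} the exponent of $y$ is printed as
$j-d(\sigma)$. This is a misprint: the example worked out there uses
$j-1-d(\sigma)$, and so does the case $c_{a_1}(t)=t$.}
\begin{equation}
E_j(x,y)=\sum_{\sigma\in\SG_j}x^{d(\sigma)}y^{\,j-1-d(\sigma)} .
\end{equation}

\begin{lemma}[Frobenius]\label{lem:frob}
For $j\ge1$,
\begin{equation}
\sum_{m\ge1}x^m\,[z^j](e^z-1)^m=\frac{x\,E_j(x,x+1)}{j!}.
\end{equation}
\end{lemma}

\begin{proof}
The number $j!\,[z^j](e^z-1)^m$ counts the ordered partitions of
$\{1,\dots,j\}$ into $m$ nonempty blocks. Writing each block in increasing order
turns them into the permutations factored into $m$ increasing words. By
Lemma~\ref{lem:cut}, a permutation with $\rho$ rises and $d=j-1-\rho$ descents
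contributes $\sum_m\binom{\rho}{j-m}x^m=x^{d+1}(x+1)^{\rho}$.
\end{proof}

\section{The $t$-analogue of Goldberg's formula}\label{sec:goldberg}

\subsection{Powers of an ordered product}

\begin{proposition}\label{prop:binom}
For noncommuting variables $y_1,\dots,y_p$,
\begin{equation}\label{eq:binom}
\bigl((1+y_1)\cdots(1+y_p)\bigr)^t=\sum_w\binom{t+\rho(w)}{|w|}\,y_w ,
\end{equation}
where $w$ runs over all words on $\{1,\dots,p\}$.
\end{proposition}

\begin{proof}
If $F=(1+y_1)\cdots(1+y_p)$, then $F-1$ is the sum of the $y_v$ over all
increasing words $v$. By \eqref{eq:power} and Lemma~\ref{lem:cut}, the
coefficient of $y_w$ in $F^t$ is $\sum_k\binom tk\binom{\rho(w)}{|w|-k}$.
This is $\binom{t+\rho(w)}{|w|}$ by the Vandermonde identity.
\end{proof}

\subsection{Powers of a product of exponentials}
Write a nonempty word as
\begin{equation}
u=b_1^{j_1}\cdots b_s^{j_s},\qquad j_i\ge1,\quad b_i\ne b_{i+1},
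\end{equation}
and let $r=d(u)+1$ be the number of its maximal nondecreasing factors. Each of
the $s-1$ changes of letter is a rise or a descent, so $\rho(u)=s-r$.
Let $\cF_\rho:\mathbb{Q}[x]\to\mathbb{Q}[t]$ be the linear map
$x^m\mapsto\binom{t+\rho}{m}$.

\begin{theorem}[{\cite[\S12]{LNT}}]\label{thm:main}
The coefficient of $u$ in $(e^{a_1}e^{a_2}\cdots)^t$ is
\begin{equation}\label{eq:main}
c_u(t)=\cF_{s-r}\left(\prod_{i=1}^s\frac{x\,E_{j_i}(x,x+1)}{j_i!}\right).
\end{equation}
\end{theorem}

\begin{proof}
Letters absent from $u$ may be set to zero, so $g$ can be taken to be a finite
product. Substitute $y_i=e^{a_i}-1$ in \eqref{eq:binom}; the left-hand side
becomes $g^t$. Every word occurring in $y_w$ arises from $w$ by replacing each
letter with a positive power of itself. Hence $u$ can occur only for
$w=b_1^{m_1}\cdots b_s^{m_s}$ with all $m_i\ge1$, and all these words have $s-r$
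rises. As $b_i\neq b_{i+1}$, the $i$th block of $u$ must come from the factor
$y_{b_i}^{m_i}$. Therefore
\begin{equation}\label{eq:stirling}
c_u(t)=\sum_{m_1,\dots,m_s\ge1}\binom{t+s-r}{m_1+\dots+m_s}
\prod_{i=1}^s[z^{j_i}](e^z-1)^{m_i}.
\end{equation}
This is the image of $\prod_i\sum_{m\ge1}x^m[z^{j_i}](e^z-1)^m$ under
$\cF_{s-r}$, which is \eqref{eq:main} by Lemma~\ref{lem:frob}.
\end{proof}

The formula depends only on the relative order of the letters of $u$. So
$c_u(t)$, for a packed word $u$, is also the coefficient of the monomial basis
element $\M_u$ of $\WQSym$, which is how the result is phrased in \cite{LNT}.

\begin{example}
For $u=112$, the product in \eqref{eq:main} is $(x^2+\frac x2)\,x$ and $s-r=1$, so
\[
c_{112}(t)=\binom{t+1}{3}+\frac12\binom{t+1}{2}=\frac{t(t+1)(2t+1)}{12}.
\]
Its value at $t=1$ is $\frac12$ and its linear coefficient is $\frac1{12}$, as
they should be. For $u=113223$, the product is $(x^2+\frac x2)^2x^2$ and $s-r=2$.
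This gives $\binom{t+2}{6}+\binom{t+2}{5}+\frac14\binom{t+2}{4}$, in agreement
with \cite{LNT}.
\end{example}

\subsection{The Hausdorff series}
For $m>\rho$, the beta integral gives
\[
[t]\binom{t+\rho}{m}=(-1)^{m-\rho-1}\frac{\rho!\,(m-\rho-1)!}{m!}
=\int_{-1}^0x^{m-\rho-1}(1+x)^\rho\,dx .
\]
The product in \eqref{eq:main} is divisible by $x^s$, and $s>s-r$. Taking the
linear term in $t$ therefore yields Goldberg's formula for the coefficient of
$u$ in $\log g$:
\begin{equation}
[t]\,c_u(t)=\int_{-1}^0x^{r-1}(1+x)^{s-r}\prod_{i=1}^s\frac{E_{j_i}(x,x+1)}{j_i!}\,dx .
\end{equation}

\begin{remark}
The exponential matters only in Lemma~\ref{lem:frob}. If $f_1,f_2,\dots$ are
any series in one variable with constant term $1$, the same proof shows that the
coefficient of $u$ in $(f_1(a_1)f_2(a_2)\cdots)^t$ is given by
\eqref{eq:stirling}, with $f_{b_i}(z)$ in place of $e^z$ in the $i$th factor.
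\end{remark}

\section{Application to mixed cumulants}\label{sec:mixed}

\subsection{The Solomon--Tits algebra}
A \emph{set composition} of a finite set is an ordered partition
$u=(U_1,\dots,U_k)$ of it into nonempty blocks; we put $\ell(u)=k$. The
homogeneous component $\WQSym_n^*$ has a basis $\N_u$ indexed by the set
compositions of $[n]=\{1,\dots,n\}$. Its internal product is $\N_u*\N_v=\N_w$,
where $w$ lists the nonempty intersections $U_i\cap V_j$ in the lexicographic
order of $(i,j)$. This product is associative, and its unit is indexed by the
one-block composition. As in \cite{LNT}, the Eulerian idempotents $E^{[k]}$ and
the cumulant basis $\K_u$ are given by
\begin{equation}
\sigma^t=\sum_w\binom{t}{\ell(w)}\N_w=\sum_kt^kE^{[k]},
\qquad \K_u=\N_u*E^{[\ell(u)]} .
\end{equation}
A sequence of random variables in a spreadability system defines a linear form
which sends $\N_u$ to a partitioned moment and $\K_u$ to a partitioned cumulant.
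Mixed cumulants correspond to the products $\K_u*\N_v$.

\subsection{Products with the Eulerian idempotents}
Fix set compositions $u=(U_1,\dots,U_k)$ and $v=(V_1,\dots,V_p)$ of $[n]$. Let
$W(u,v)$ be the set of concatenations $w=w^{(1)}\cdots w^{(k)}$, where $w^{(i)}$
is a set composition of $U_i$ each of whose blocks lies in a block of $v$.
Replacing every block of $w^{(i)}$ by the index of the block of $v$ containing
it produces a word $m^{(i)}$ on $\{1,\dots,p\}$.

\begin{theorem}[{\cite[\S\S10, 13]{LNT}}]\label{thm:mixed}
With this notation,
\begin{equation}\label{eq:mixed}
\N_u*\sigma^t*\N_v
=\sum_{w\in W(u,v)}\prod_{i=1}^k\binom{t+\rho(m^{(i)})}{|m^{(i)}|}\,\N_w
=\sum_{w\in W(u,v)}\prod_{i=1}^k c_{m^{(i)}}(t)\,\K_w .
\end{equation}
\end{theorem}

\begin{proof}
Let $\cR$ be the free algebra on symbols $\xi_B$, $\emptyset\ne B\subseteq[n]$,
modulo the monomials whose indices are not pairwise disjoint. Products of more
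than $n$ generators vanish, so elements without constant term may be substituted
into power series. Put $\xi_\emptyset=1$, and identify $\N_w$ with
$\xi_{W_1}\cdots\xi_{W_\ell}$. For $F\in\cR$, let $F_B$ be the sum of the terms
of $F$ whose indices have union $B$. Set
\[
Y_j=\sum_{\emptyset\ne B\subseteq V_j}\xi_B,\qquad G=(1+Y_1)\cdots(1+Y_p),
\]
so that $G_B=\xi_{B\cap V_1}\cdots\xi_{B\cap V_p}$.

For a positive integer $q$, we have $\sigma^q=\sum_f\N_{\kappa(f)}$, where $f$
runs over the maps $[n]\to[q]$ and $\kappa(f)$ lists the nonempty fibres of $f$
in order. By the definition of $*$,
\[
\N_u*\N_{\kappa(f)}*\N_v
=\prod_{i=1}^k\bigl(G_{U_i\cap f^{-1}(1)}\cdots G_{U_i\cap f^{-1}(q)}\bigr).
\]
The restrictions of $f$ to the $U_i$ are chosen independently, and summing the
$i$th factor over its restriction gives $(G^q)_{U_i}$. Hence the polynomial
identity
\begin{equation}\label{eq:factor}
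\N_u*\sigma^t*\N_v=(G^t)_{U_1}\cdots(G^t)_{U_k}
\end{equation}
holds at all positive integers, and so identically in $t$.

Let $L=\log(1+\sum_{B\ne\emptyset}\xi_B)$. When $v$ has one block,
$G^t=1+tL+O(t^2)$, and the coefficient of $t^k$ in \eqref{eq:factor} reads
$\K_u=L_{U_1}\cdots L_{U_k}$. This holds for every set composition $u$.

Now let $v$ be arbitrary. Setting $\xi_B=0$ for all $B\not\subseteq V_j$ in the
definition of $L$ shows that $\log(1+Y_j)$ equals
$A_j=\sum_{\emptyset\ne B\subseteq V_j}L_B$. Thus $G=e^{A_1}\cdots e^{A_p}$, and
\eqref{eq:binom} and \eqref{eq:g} give
\[
G^t=\sum_m\binom{t+\rho(m)}{|m|}\,Y_m=\sum_m c_m(t)\,A_m ,
\]
with $m$ running over the words on $\{1,\dots,p\}$. The component $(Y_m)_{U_i}$
is the sum of $\xi_{B_1}\cdots\xi_{B_{|m|}}$ over the set compositions
$(B_1,\dots,B_{|m|})$ of $U_i$ with $B_h\subseteq V_{m_h}$ for all $h$.
The component $(A_m)_{U_i}$ is the same sum with $L$ in place of $\xi$.
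Inserting the two expansions in \eqref{eq:factor} gives the two sums in
\eqref{eq:mixed}.
\end{proof}

\subsection{Special cases}
Taking $u$ or $v$ to have one block gives the products $\sigma^t*\N_v$ and
$\N_u*\sigma^t$. In the second case, $w$ runs over the refinements of $u$, and
$m^{(i)}=11\cdots1$ has length $\ell_i=\ell(w^{(i)})$. Then
$\rho(m^{(i)})=0$ and $c_{m^{(i)}}(t)=t^{\ell_i}/\ell_i!$. The coefficient of
$t^k$ in the first sum of \eqref{eq:mixed}, and the value of the second sum at
$t=1$, are the moment-cumulant relations of \cite{HL}:
\begin{equation}
\K_u=\sum_w\prod_{i=1}^k\frac{(-1)^{\ell_i-1}}{\ell_i}\,\N_w,\qquad
\N_u=\sum_w\prod_{i=1}^k\frac1{\ell_i!}\,\K_w .
\end{equation}
For general $u$ and $v$, each $c_{m^{(i)}}(t)$ is divisible by $t$. The
coefficient of $t^k$ in \eqref{eq:mixed} therefore expands the mixed cumulant
$\K_u*\N_v$ on the $\K_w$, with products of Goldberg's coefficients
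$[t]\,c_{m^{(i)}}(t)$ as weights.

\begin{thebibliography}{GKLLRT}
\footnotesize

\bibitem[BD]{BD} D.~Bayer and P.~Diaconis,
\emph{Trailing the dovetail shuffle to its lair},
Ann. Appl. Probab. \textbf{2} (1992), 294--313.

\bibitem[BMP]{BMP} I.~Bialynicki-Birula, B.~Mielnik and J.~Pleba\'nski,
\emph{Explicit solution of the continuous Baker--Campbell--Hausdorff problem and
a new expression for the phase operator},
Ann. Physics \textbf{51} (1969), 187--200.

\bibitem[BM]{BM} U.~Buijs and J.~M.~Moreno Fern\'andez,
\emph{Identities for generalized Bernoulli numbers from a Lie model of the 2-disk},
arXiv:2611.00825.

\bibitem[Dyn]{Dyn} E.~B.~Dynkin,
\emph{On the representation of the series $\log(e^xe^y)$ with non-commuting $x$
and $y$ by commutators},
Mat. Sbornik \textbf{25} (1949), 155--162.

\bibitem[FPT]{FPT} L.~Foissy, F.~Patras and J.-Y.~Thibon,
\emph{Deformations of shuffles and quasi-shuffles},
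Ann. Inst. Fourier \textbf{66} (2016), 209--237; arXiv:1311.1464.

\bibitem[Fro]{Fro} G.~Frobenius,
\emph{\"Uber die Bernoullischen Zahlen und die Eulerschen Polynome},
Sitzungsber. Preuss. Akad. Wiss. (1910), 809--847.

\bibitem[GKLLRT]{NCSF1} I.~M.~Gelfand, D.~Krob, A.~Lascoux, B.~Leclerc,
V.~S.~Retakh and J.-Y.~Thibon,
\emph{Noncommutative symmetric functions},
Adv. Math. \textbf{112} (1995), 218--348.

\bibitem[Gol]{Gol} K.~Goldberg,
\emph{The formal power series for $\log e^xe^y$},
Duke Math. J. \textbf{23} (1956), 13--21.

\bibitem[HL]{HL} T.~Hasebe and F.~Lehner,
\emph{Cumulants, spreadability and the Campbell--Baker--Hausdorff series},
arXiv:1711.00219.

\bibitem[Hel]{Hel} J.~Helmstetter,
\emph{S\'erie de Hausdorff d'une alg\`ebre de Lie et projections canoniques dans
l'alg\`ebre enveloppante},
J. Algebra \textbf{120} (1989), 170--199.

\bibitem[KHS]{KHS} H.~Kobayashi, N.~Hatano and M.~Suzuki,
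\emph{Goldberg's theorem and the Baker--Campbell--Hausdorff formula},
Physica A \textbf{250} (1998), 535--548.

\bibitem[Lak]{Lak} G.~Lakos,
\emph{Convergence estimates for the Magnus expansion I. Banach algebras},
arXiv:1709.01791.

\bibitem[LNT]{LNT} F.~Lehner, J.-C.~Novelli and J.-Y.~Thibon,
\emph{Combinatorial Hopf algebras in noncommutative probability},
arXiv:2006.02089.

\bibitem[MP]{MP} B.~Mielnik and J.~Pleba\'nski,
\emph{Combinatorial approach to Baker--Campbell--Hausdorff exponents},
Ann. Inst. H. Poincar\'e Sect. A \textbf{12} (1970), 215--254.

\bibitem[Reu]{Reu} C.~Reutenauer,
\emph{Free Lie algebras}, Oxford University Press, 1993.

\bibitem[Str]{Str} R.~S.~Strichartz,
\emph{The Campbell--Baker--Hausdorff--Dynkin formula and solutions of
differential equations},
J. Funct. Anal. \textbf{72} (1987), 320--345.

\end{thebibliography}

\end{document}
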